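\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\gog}{\mathfrak{g}}
\newcommand{\goh}{\mathfrak{h}}
\newcommand{\tot}{\mathfrak{t}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}

\begin{document}

\title[Projections of orbital measures]{A Short Proof of the Integral Formula for Projections of Orbital Measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a pair of compact connected Lie groups, Collins and McSwiggen expressed the density of the radial part of a projected orbital measure as a Fourier integral. We give a one-page proof, which also shows that the density exists and that the integral converges at every point. It needs neither the Weyl integration formula nor any symplectic geometry. Its one substantial input, Harish-Chandra's formula, is reproved by a short Gaussian argument. The regularity theorem for the density follows in a few more lines.
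\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Conjugate a fixed Hermitian matrix by a Haar unitary, keep only part of the result, and diagonalize what is left. Several much studied ensembles arise in this way.

\begin{itemize}
\item \textbf{Sums \cite{Z, CZ, F2}:} the spectrum of a sum of two independently conjugated matrices.
\item \textbf{Corners \cite{Ol, F1}:} the spectrum of a principal submatrix.
\item \textbf{Quantum marginals \cite{CDKW, LZ}:} the spectra of the partial traces of a matrix acting on a tensor product.
\end{itemize}

In each case there are compact connected Lie groups $H \subset G$, a uniform random point $X$ of an adjoint orbit of $G$ is projected to the Lie algebra $\goh$ of $H$, and one records the point $Y$ where the $H$-orbit of the projection meets a Weyl chamber. The main theorem of Collins and McSwiggen \cite[Theorem 2.1]{CM} is an integral formula for the density of $Y$ in this generality.

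We give a simpler proof of that theorem, based on two observations. First, Harish-Chandra's formula expands any symmetrized test function in orbital integrals, and the expansion is valid on the walls of the chamber too. One can therefore average it over $Y$ while knowing nothing about the law of $Y$. Second, once the redundant linear factors in its denominator have been divided out, the integral in the theorem is an average of products of Dirichlet integrals. Its truncations thus converge boundedly. This gives the meaning of the formula and the existence of the density at the same time.

\subsection{Earlier proofs}
The proof in \cite{CM} inverts the Fourier transform on all of $\goh$. It passes to polar coordinates twice, using the Weyl integration formula with its normalizing constant, and applies Harish-Chandra's formula \cite{HC} to each group. Existence of the density and convergence of the integral are left to remarks \cite[Remarks 2.2 and 2.3]{CM}. Absolute convergence, under a further hypothesis, comes from a separate and lengthy estimate \cite[Theorem 3.4]{CM}.

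The shortest alternative known to us is the \emph{derivative principle}, which goes back to Heckman \cite{Heck} and was developed by Christandl, Doran, Kousidis and Walter \cite{CDKW}; see also \cite[\S7]{Def} and \cite{F1, F2}, and \cite{LZ} for a recent application. It is an identity of distributions for the law of $Y$ divided by the product of the positive roots. To deduce the theorem from it, one must still show that the walls carry no mass, that the law has a density, and that the integral converges. In \cite[\S1.1]{CDKW} the wall property and absolute continuity for the torus action are obtained from a nondegeneracy assumption and the structure theory of moment maps. Here both the absence of mass on the walls and absolute continuity come out of the computation.

We share with these works the use of Harish-Chandra's formula for both groups and the averaging identity \eqref{eqn:average}, and we claim neither as new. The closest precedent for our first observation is the derivative principle in test-function form that Kieburg and Zhang proved for $\mathrm{U}(n)$ \cite[Theorem 1]{KZ}. The second observation combines Hadamard's division lemma with the computation behind L\'evy's inversion formula for characteristic functions.

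\subsection{Organization of the paper}
Section \ref{sec:formula} states and proves the theorem. A reader who accepts Harish-Chandra's formula, as the earlier derivations do, needs nothing else. Section \ref{sec:properties} draws two further consequences from the same lemma. Section \ref{sec:HC} proves Harish-Chandra's formula, so that the whole argument rests on textbook facts. Section \ref{sec:further} mentions two cases that we do not cover.

\section{The integral formula for the density} \label{sec:formula}

\subsection{Statement}
Let $G$ be a compact connected Lie group and $H$ a closed connected subgroup, with Lie algebras $\gog \supset \goh$. Give $\gog$ an invariant inner product, extended bilinearly to $\gog_\C$. Choose Cartan subalgebras $\tot \subset \goh$ and $\tilde\tot \subset \gog$ with $\tot \subset \tilde\tot$, and put $r = \dim \tot$. We regard roots as real vectors, so that $\mathrm{ad}\,\xi$ acts on the root space of $\alpha$ by $i\ip{\alpha}{\xi}$. For $\goh$ we fix positive roots $\Phi_\goh^+ \subset \tot$, with closed chamber $\tot_+$, Weyl group $W_\goh$ and sign character $\epsilon$, and we set
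\[
\Delta_\goh(x) = \prod_{\alpha \in \Phi_\goh^+} \ip{\alpha}{x}, \qquad \rho_\goh = \frac12 \sum_{\alpha \in \Phi_\goh^+} \alpha .
\]
Define $\Phi_\gog^+$, $W_\gog$, $\Delta_\gog$ and $\rho_\gog$ in the same way on $\tilde\tot$. Up to sign, each positive root of $\goh$ is the projection to $\tot$ of a positive root of $\gog$. The projections of the remaining positive roots of $\gog$ form a multiset $\Phi^+_{\gog/\goh}$, and
\begin{equation} \label{eqn:factor}
\Delta_\gog(\xi) = \pm \Delta_\goh(\xi) \prod_{\alpha \in \Phi^+_{\gog/\goh}} \ip{\alpha}{\xi}, \qquad \xi \in \tot .
\end{equation}

Fix $\lambda \in \tilde\tot$ and let $X = \Ad_g \lambda$, where $g$ is Haar distributed in $G$. Let $\phi : \gog \to \goh$ be the orthogonal projection, and let $Y$ be the point of $\tot_+$ on the $H$-orbit of $\phi(X)$. In the notation of \cite{CM}, the law of $Y$ is $\psi_*\phi_*\beta_\lambda$.

\begin{thm}[{\cite[Theorem 2.1]{CM}}] \label{thm:main}
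Assume that $\Delta_\gog(\lambda) \ne 0$, that $\Delta_\gog|_\tot \not\equiv 0$, and that $\Phi^+_{\gog/\goh}$ spans $\tot$. Then $Y$ has a density on $\tot_+$, given by
\begin{equation} \label{eqn:main}
p_\lambda(x) = C_{\gog/\goh} \, \frac{\Delta_\goh(x)}{\Delta_\gog(\lambda)} \int_\tot \frac{\Delta_\goh(\xi)}{\Delta_\gog(\xi)} \sum_{w \in W_\gog} \epsilon(w) \, e^{i \ip{\xi}{w\lambda - x}} \, d\xi ,
\end{equation}
where
\[
C_{\gog/\goh} = \frac{(-i)^{|\Phi_\gog^+| - |\Phi_\goh^+|}}{(2\pi)^r} \frac{\Delta_\gog(\rho_\gog)}{\Delta_\goh(\rho_\goh)} .
\]
The singularities of the integrand are removable, and the integral exists for every $x$ as a principal value.
\end{thm}

\begin{remark}
By the principal value we mean the limit as $R \to \infty$ of the integral over the box
\[
B_R = \{ \xi \in \tot : |\ip{\alpha_j}{\xi}| \le R \text{ for } j = 1, \dots, r \},
\]
where $\alpha_1, \dots, \alpha_r$ is any basis of $\tot$ taken from $\Phi^+_{\gog/\goh}$. When the integral converges absolutely, this is its usual value. No shape of truncation is specified in \cite{CM}; balls give the same density, by Corollary \ref{cor:balls}. If $r = 0$, the hypotheses force $G$ to be abelian and \eqref{eqn:main} reads $1 = 1$, so we assume $r \ge 1$.
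\end{remark}

Write $\cH_H(y,\xi) = \int_H e^{\ip{\Ad_h y}{\xi}} \, dh$, with $dh$ the Haar probability measure, and define $\cH_G$ likewise. Harish-Chandra's formula \cite{HC}, proved in Section \ref{sec:HC}, states that
\begin{equation} \label{eqn:HC}
\Delta_\goh(y) \, \Delta_\goh(\xi) \, \cH_H(y,\xi) = \Delta_\goh(\rho_\goh) \sum_{w \in W_\goh} \epsilon(w) \, e^{\ip{wy}{\xi}}, \qquad y \in \tot, \ \xi \in \tot_\C .
\end{equation}
It holds for every compact connected group, and in particular for $G$.

\subsection{Proof}
Let $\cM$ be the set of functions $\hat m(\xi) = \int e^{i\ip{y}{\xi}} \, m(dy)$, where $m$ is a compactly supported complex measure on $\tot$.

\begin{lem} \label{lem:dirichlet}
Let $\alpha_1, \dots, \alpha_n \in \tot$ be nonzero vectors, the first $r$ of which form a basis. Let $F$ be a continuous function on $\tot$ with $F \prod_{j=1}^n \ip{\alpha_j}{\cdot} \in \cM$. Then:
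\begin{enumerate}
\item[(a)] $F \prod_{j \in S} \ip{\alpha_j}{\cdot} \in \cM$ for every $S \subset \{1, \dots, n\}$.
\item[(b)] The functions
\[
J_R(x) = \frac{1}{(2\pi)^r} \int_{B_R} F(\xi) \, e^{-i\ip{x}{\xi}} \, d\xi
\]
are uniformly bounded, and they converge at every point as $R \to \infty$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Remove one factor at a time. In suitable orthonormal coordinates $\xi = (\xi_1, \xi')$, we must show that a continuous function $u$ with $\xi_1 u(\xi) = \hat m(\xi)$ lies in $\cM$. Since $\hat m(0,\xi') = 0$, we have for $\xi_1 \ne 0$, and then everywhere by continuity,
\[
u(\xi) = \frac{\hat m(\xi_1,\xi') - \hat m(0,\xi')}{\xi_1} = \int \! \int_0^1 i y_1 \, e^{i (s y_1 \xi_1 + \ip{y'}{\xi'})} \, ds \, m(dy).
\]
The right side belongs to $\cM$.

(b) Now use the dual coordinates $\xi_j = \ip{\alpha_j}{\xi}$ and $x = \sum_{j \le r} x_j \alpha_j$. By (a), $F(\xi) = \hat m(\xi)/(\xi_1 \cdots \xi_r)$ for some $m$. Fold the cube $[-R,R]^r$ onto $[0,R]^r$ by summing over the signs of the $\xi_j$. By Fubini's theorem,
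\[
J_R(x) = c \int \prod_{j=1}^r \bigg( \int_0^R \frac{\sin\big((y_j - x_j)s\big)}{s} \, ds \bigg) m(dy),
\]
where $c$ does not depend on $R$ or $x$. Each inner integral is bounded by an absolute constant and tends to $\frac{\pi}{2} \operatorname{sgn}(y_j - x_j)$. Dominated convergence finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Define a smooth function of polynomial growth on $\tot$ by
\begin{equation} \label{eqn:F}
F(\xi) = \frac{\Delta_\goh(i\xi)}{\Delta_\goh(\rho_\goh)} \, \cH_G(\lambda, i\xi).
\end{equation}
By \eqref{eqn:factor} and Harish-Chandra's formula for $G$, the product of $F$ with the nonzero linear forms $\ip{\alpha}{\cdot}$, $\alpha \in \Phi^+_{\gog/\goh}$, is a finite sum of exponentials, and so lies in $\cM$. Hence Lemma \ref{lem:dirichlet} applies; put $J = \lim_R J_R$. The same formula shows that the right side of \eqref{eqn:main} is $\Delta_\goh(x) J(x)$. It remains to see that this is the density of $Y$.

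Take $f \in C_c^\infty(\tot)$ and write $f(y)\Delta_\goh(y) = \int_\tot a(\xi) \, e^{i\ip{y}{\xi}} \, d\xi$, where $a$ is a Schwartz function. Antisymmetrize in $y$. Since $\Delta_\goh(wy) = \epsilon(w)\Delta_\goh(y)$, formula \eqref{eqn:HC} gives
\begin{equation} \label{eqn:expansion}
\Delta_\goh(y) \sum_{w \in W_\goh} f(wy) = \Delta_\goh(y) \int_\tot a(\xi) \, \frac{\Delta_\goh(i\xi)}{\Delta_\goh(\rho_\goh)} \, \cH_H(y, i\xi) \, d\xi .
\end{equation}
The sum and the integral are continuous in $y$, so we may cancel $\Delta_\goh(y)$ at \emph{every} $y \in \tot$. Next, $Y$ is $H$-conjugate to $\phi(X)$, and $\Ad_h X$ has the same law as $X$. Therefore
\begin{equation} \label{eqn:average}
\E \, \cH_H(Y, i\xi) = \E \int_H e^{i\ip{\Ad_h X}{\xi}} \, dh = \cH_G(\lambda, i\xi), \qquad \xi \in \tot .
\end{equation}
Put $y = Y$ in the cancelled form of \eqref{eqn:expansion} and take expectations. By Fubini's theorem and the bounded convergence of $J_R$,
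\begin{equation} \label{eqn:law}
\sum_{w \in W_\goh} \E f(wY) = \int_\tot a F \, d\xi = \lim_{R \to \infty} \int_\tot f \Delta_\goh J_R \, dx = \int_\tot f \Delta_\goh J \, dx .
\end{equation}
So the laws of the variables $wY$ add up to $\Delta_\goh J \, dx$. In particular $Y$ almost surely avoids the walls. On the interior of $\tot_+$ only $w = 1$ contributes, and hence $Y$ has density $\Delta_\goh J$.
\end{proof}

\section{Properties of the density} \label{sec:properties}

We keep the hypotheses and notation of Section \ref{sec:formula}, and we let $C$ denote various constants. Functions in $\cM$ are bounded. Summing over $S$ in Lemma \ref{lem:dirichlet}(a) therefore gives
\begin{equation} \label{eqn:decay}
|F(\xi)| \le C \prod_{\alpha \in \Phi^+_{\gog/\goh}} \big(1 + |\ip{\alpha}{\xi}|\big)^{-1} .
\end{equation}
This bound yields the regularity theorem of Collins and McSwiggen. As in \cite{Z, CM}, we deduce smoothness from decay of the Fourier transform.

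\begin{cor}[{\cite[Theorem 3.4]{CM}}]
Let $\ell \ge 0$, and suppose that $\Phi^+_{\gog/\goh}$ still spans $\tot$ after any $\ell + 1$ of its members are removed. Then the integral \eqref{eqn:main} converges absolutely and $p_\lambda \in C^\ell(\tot_+)$.
\end{cor}

\begin{proof}
Given $\xi$, remove $\ell+1$ vectors $\alpha$ with the largest values of $|\ip{\alpha}{\xi}|$, and choose a basis $\Gamma$ among the others. Put $M = 1 + \max_{\gamma \in \Gamma} |\ip{\gamma}{\xi}|$. There are finitely many possible bases, so $1 + |\xi| \le CM$. Each removed vector contributes at most $M^{-1}$ to \eqref{eqn:decay}. Hence
\[
(1+|\xi|)^\ell \, |F(\xi)| \le \frac{C}{M} \prod_{\gamma \in \Gamma} \big(1 + |\ip{\gamma}{\xi}|\big)^{-1} \le C \prod_{\gamma \in \Gamma} \big(1 + |\ip{\gamma}{\xi}|\big)^{-1 - 1/r} .
\]
The sum of the right side over all $\Gamma$ is integrable. So we may differentiate $J$ under the integral sign $\ell$ times.
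\end{proof}

The same bound shows that the shape of the truncation does not affect the density.

\begin{cor} \label{cor:balls}
Let $\|\cdot\|$ be any norm on $\tot$. Formula \eqref{eqn:main} holds for almost every $x$ when the principal value is taken over the balls $\|\xi\| \le R$.
\end{cor}

\begin{proof}
Define $J'_R$ like $J_R$, with balls in place of boxes. In the coordinates $\xi_j = \ip{\alpha_j}{\xi}$ we have $|F| \le C \prod_{j \le r} (1+|\xi_j|)^{-1}$. So $F \in L^2$, and $\int_{\|\xi\| > R} |F|^2 = O(1/R)$. By Plancherel's theorem, $J$ is the inverse transform of $F$ and $\int |J - J'_R|^2 = O(1/R)$. Thus $\sum_k |J - J'_{k^2}|^2$ is integrable, and $J'_{k^2} \to J$ almost everywhere.

To fill the gaps, use $|F| \le C \prod_{j \le r} |\xi_j|^{-1 + 1/(4r)}$. This majorant is locally integrable and homogeneous, and its integral over the ball of radius $R$ is proportional to $R^{1/4}$. Hence $|J'_R - J'_{k^2}| \le C(\sqrt{k+1} - \sqrt{k})$ for $k^2 \le R \le (k+1)^2$, which tends to zero.
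\end{proof}

\section{Harish-Chandra's formula} \label{sec:HC}

We now prove \eqref{eqn:HC}, dropping the subscripts $\goh$ and $H$. Besides the root space decomposition and the skewness of $\Delta$, we use two standard facts \cite[Chapters IV--VI]{BtD}. The orbit of $y \in \tot$ meets $\tot$ exactly in $Wy$, where $W$ is the group induced on $\tot$ by its normalizer. Also, Weyl's denominator identity holds:
\begin{equation} \label{eqn:denominator}
\sum_{w \in W} \epsilon(w) \, e^{\ip{wy}{\rho}} = \prod_{\alpha \in \Phi^+} 2 \sinh \frac{\ip{\alpha}{y}}{2}, \qquad y \in \tot .
\end{equation}

The use of the heat equation is due to Itzykson and Zuber \cite{IZ}; see \cite{McS} for general groups. The Gaussian weight in \eqref{eqn:deform} below is in the spirit of the deformation proofs of equivariant localization \cite[Chapter 7]{BGV}. Our variant needs no orbit volume and no Hessian computation. We begin with a classical lemma \cite{HC}. Let $L$ and $L_\goh$ be the Laplacians of $\tot$ and $\goh$.

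\begin{lem} \label{lem:radial}
We have $L\Delta = 0$. If $v$ is a smooth invariant function on $\goh$, then $L(\Delta v) = \Delta \, L_\goh v$ on $\tot$.
\end{lem}

\begin{proof}
The polynomial $L\Delta$ is skew, so it vanishes on every root hyperplane and is divisible by $\Delta$. It has lower degree than $\Delta$, so it is zero.

The complement $\tot^\perp \subset \goh$ is an orthogonal sum of planes, one for each $\alpha \in \Phi^+$. On the plane of $\alpha$ we have $[\xi, E] = \ip{\alpha}{\xi} E'$ for $\xi \in \tot$, where $E \mapsto E'$ is a rotation by a right angle. If $|E| = 1$, then $[E,E']$ commutes with $\tot$, and it equals $\alpha$ by invariance of the inner product. Differentiating the constant function $s \mapsto v(\Ad_{\exp sE}\, \xi)$ twice at $0$ gives
\[
\ip{\alpha}{\xi}^2 \, \partial_{E'}^2 v(\xi) = \ip{\alpha}{\xi} \, \partial_\alpha v(\xi).
\]
Sum over an orthonormal basis of $\tot^\perp$. Where $\Delta \ne 0$, we get
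\[
L_\goh v = Lv + 2\sum_{\alpha \in \Phi^+} \frac{\partial_\alpha v}{\ip{\alpha}{\xi}} = \frac{L(\Delta v)}{\Delta} .
\]
The claim follows by continuity.
\end{proof}

\begin{proof}[Proof of \eqref{eqn:HC}]
By continuity and analyticity, we may assume that $\Delta(y) \ne 0$ and that $\xi$ is real. Let $V = V_0 + V_1$ be a uniform random point of the orbit of $y$, with $V_0 \in \tot$ and $V_1 \in \tot^\perp$. Put
\[
u(\xi) = \Delta(\xi)\, \cH(y,\xi) = \Delta(\xi) \, \E \, e^{\ip{V_0}{\xi}}, \qquad A(\xi) = \sum_{w \in W} \epsilon(w) \, e^{\ip{wy}{\xi}} .
\]
Since $|V| = |y|$, Lemma \ref{lem:radial} gives $Lu = |y|^2 u$.

Let $Z$ be a standard Gaussian vector in $\tot$, and let $s > 0$. As $u$ and its derivatives grow at most exponentially, we have $\frac{d}{ds} \E \, u(\xi + \sqrt{s} Z) = \frac12 \E \, (Lu)(\xi + \sqrt{s} Z)$. Therefore
\[
\E \, u(\xi + \sqrt{s} Z) = e^{s|y|^2/2} \, u(\xi).
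\]
On the other hand, for fixed $x \in \tot$, completing the square and using the mean value property of the harmonic polynomial $\Delta$ gives
\[
\E \big[ \Delta(\xi + \sqrt{s} Z) \, e^{\ip{x}{\xi + \sqrt{s} Z}} \big] = \Delta(\xi + sx) \, e^{\ip{x}{\xi} + s|x|^2/2} .
\]
Average this over $x = V_0$, and recall that $|y|^2 - |V_0|^2 = |V_1|^2$. We obtain the exact identity
\begin{equation} \label{eqn:deform}
u(\xi) = \E \big[ \Delta(\xi + s V_0) \, e^{\ip{V_0}{\xi}} \, e^{-s|V_1|^2/2} \big] \qquad \text{for all } s > 0 .
\end{equation}

Let $\nu_s$ be the law of $V$ reweighted by $e^{-s|V_1|^2/2}$ and normalized to have mass one. By homogeneity of $\Delta$, identity \eqref{eqn:deform} reads
\[
u(\xi) = c_s \int \Delta(V_0 + \xi/s) \, e^{\ip{V_0}{\xi}} \, d\nu_s ,
\]
where $c_s$ does not depend on $\xi$. The law of $V$ has full support on the compact orbit, so $\nu_s$ concentrates on $\{V_1 = 0\} = Wy$ as $s \to \infty$. Since $\nu_s$ is invariant under the normalizer of $\tot$, it converges weakly to the uniform measure on $Wy$. The last integral therefore tends to $\Delta(y) A(\xi)/|W|$. This limit is nonzero at $\xi = \rho$, by \eqref{eqn:denominator}. So $c_s$ converges, and $u = cA$ for some constant $c$.

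Finally, put $\xi = t\rho$ and let $t \to 0$. We have $u(t\rho) \sim t^{|\Phi^+|} \Delta(\rho)$, while $A(t\rho) \sim t^{|\Phi^+|} \Delta(y)$ by \eqref{eqn:denominator}. Hence $c = \Delta(\rho)/\Delta(y)$, which is \eqref{eqn:HC}.
\end{proof}

\section{Directions for further research} \label{sec:further}

The first equality in \eqref{eqn:law} uses none of the three hypotheses of Theorem \ref{thm:main}. It determines the law of $Y$ for every $\lambda$ and every $H$, including any mass on the walls; compare \cite[Corollary 2.4]{CM}. For singular $\lambda$, however, $\Delta_\gog \cH_G(\lambda, \cdot)$ is an exponential sum with polynomial coefficients, and Lemma \ref{lem:dirichlet} does not apply as stated. It would be useful to have an equally short treatment of pointwise convergence in that case. For real symmetric matrices there is no formula like \eqref{eqn:HC}, and a different method is needed.

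\end{document}
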